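# Border rank under reduction modulo p

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper compares the border rank of a tensor in characteristic zero with that of its reduction modulo a prime. The main result is that, for every prime, reduction can increase the border rank by an arbitrarily large amount (Theorem A). It rests on a lower bound for the border rank of a product of algebras (Theorem B) and on the construction of one algebra to which this bound applies (Theorem C).

We first recall the question and its relation to the moduli of algebras. We then state the results, say what they leave open, and give the plan.

### Context

**Reduction.** The border rank $\underline R(T)$ of a tensor $T\in k^n\otimes k^n\otimes k^n$ over an algebraically closed field $k$ is the least $r$ such that $T$ lies in the closure $\sigma_r(k)$ of the tensors of rank at most $r$. Within a fixed characteristic it cannot increase under specialisation.

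One can also take the closure over $\mathbb Z$. This gives a scheme $\sigma_r$ whose fibre over $k$ contains $\sigma_r(k)$. For fixed $n$ and $r$, the two agree outside finitely many characteristics. Do they always agree? Equivalently, does an upper bound for the border rank in characteristic zero pass to every reduction?

The difficulty is that a decomposition of $T$ may have $p$ in its denominators. It then resembles an approximate decomposition with $p$ as the small parameter. But $p$ cannot simply be replaced by a variable, because addition produces carries.

**Moduli of algebras.** Bläser and Lysikov [BL] proved that the multiplication tensor of a commutative algebra has border rank equal to its dimension exactly when the algebra is smoothable. Non-smoothable algebras go back to Iarrobino [I].

For algebras, the question above is raised as a warning by Poonen [P, §6]: the fibre of the closure of the étale locus over $\mathbb Z$ might be larger than the closure of the étale locus in that fibre. Jelisiejew [J] constructed finite algebras that do not lift to characteristic zero at all. Here we need algebras that do lift, and with étale generic fibre.

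**Direct sums.** The criterion of [BL] only separates border rank $n$ from border rank at least $n+1$. To obtain larger gaps one would like to take direct sums. However, border rank is not additive, as Schönhage showed [S]. Nor can a lower bound come from reducing equations of characteristic zero, since these are blind to the jump we are looking for.

### Results

**Theorem A** (Theorem 4.1). *For every prime $p$ there are a number field $K$, a discrete valuation ring $O$ of $K$ with residue characteristic $p$, and a constant $c>0$ with the following property. For every large $n$, some tensor $T_n\in O^n\otimes O^n\otimes O^n$ has rank $n$ over $K$, while its reduction has border rank at least*
$$n+c\,n^{1/3}$$
*over $\overline{\mathbb F}_p$.*

The lower bound comes from a statement valid in every characteristic.

**Theorem B** (Theorem 3.3). *Let $B$ be a finite commutative algebra over an algebraically closed field. Suppose that its local factors have dimension at most $N$, and that $j$ of them are not smoothable. Then $s=\underline R(B)-\dim B$ satisfies*
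$$j\le s+2(N+1)\,s(s+1)^2 .$$

To apply it we need one example of the situation in Poonen's warning. We know of no published example, so we include a construction.

**Theorem C** (Theorem 2.3). *For every prime $p$ there is a non-smoothable finite local $\overline{\mathbb F}_p$-algebra which is the reduction of a finite flat algebra in mixed characteristic with étale generic fibre.*

### Developments

We do not claim that the exponent $1/3$ is optimal, and we do not obtain a jump by a constant factor. The field $K$ depends on $p$, and the constant $c$ is very small. Nothing is proved here about the matrix multiplication tensors.

### Plan

Section 1 constructs a finite set of points over $\mathbb F_p$ whose degree filtration cannot leave characteristic $p$. Section 2 deduces Theorem C by a deformation to the normal cone. Section 3, which is independent of the first two, proves Theorem B. Section 4 combines them.

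## Notations

Algebras are commutative, associative and unital. We write $\mathbb F=\mathbb F_p$, and $k$ is an algebraically closed field. The border rank of an algebra is that of its multiplication tensor.

The affine $\mathbb Z$-scheme of algebras of rank $N$ with a basis is denoted $\mathfrak B_N$. Its coordinates are the structure constants and the coordinates of the unit. The closure of its étale locus is denoted $\mathfrak S_N$.

A $k$-algebra is *smoothable* if it lies in the closure of the étale locus of $\mathfrak B_{N,k}$. This closure is irreducible of dimension $N^2$, and $\mathfrak S_N$ is irreducible [P, §6].

The polar form of a quadratic form $q$ is $q(\mu+\nu)-q(\mu)-q(\nu)$. The polar form of a polynomial of degree at most two is that of its quadratic part.

## 1. Colourings

This section defines a finite set $\Gamma$ and a space $V$ of functions on it. It then determines the deformations of $V$ that preserve the dimension of $V^2$.

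### 1.1. Moves

Put $m=20p$. A *site* is an element of $\{1,\dots,m\}^3$. A *line* is a set of $m$ sites obtained by fixing two coordinates. The *colours* are the elements of $\mathbb Z/3$.

The six sites $s_i=(i,i,i)$, $1\le i\le 6$, are *special*, and the colour $i \bmod 3$ is *forbidden* at $s_i$. The other sites are *ordinary*. A line contains at most one special site. It is called ordinary if it contains none.

**Definition.** $\Gamma$ is the set of colourings of the sites that use no forbidden colour and in which each colour occurs a multiple of $p$ times on each line.

Let $e_{c,\alpha}:\Gamma\to\{0,1\}$ indicate that the site $c$ has colour $\alpha$. Let $V\subset\mathbb F^\Gamma$ be the span of these functions. It contains $1$. We write $V^i$ for the span of the products of $i$ elements of $V$. For a line $L$, put
$$g_{L,\alpha}=\Big(\frac1p\sum_{c\in L}e_{c,\alpha}\Big)\bmod p\ \in\ \mathbb F^\Gamma .$$

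The $e_{c,\alpha}$ embed $\Gamma$ in the affine space $\mathbb A$ over $\mathbb F$ defined by
$$\sum_\alpha e_{c,\alpha}=1,\qquad e_{s_i,i}=0,\qquad \sum_{c\in L}e_{c,\alpha}=0 .$$
Thus $V^i$ consists of the restrictions of the polynomials of degree at most $i$ on $\mathbb A$.

Let $M\subset\mathbb F^{\mathbb Z/3}$ be the plane of vectors with sum zero. Its *roots* are the differences $\delta_\alpha-\delta_\beta$ of distinct basis vectors. Put $M_c=M$ if $c$ is ordinary, and $M_{s_i}=\{w\in M:w_i=0\}$. Each $M_c$ is spanned by roots. The $M_{s_i}$ give three distinct one-dimensional subspaces of $M$, so an endomorphism of $M$ preserving all of them is a scalar.

The direction of $\mathbb A$ is
$$H=\Big\{\mu\in\bigoplus_cM_c:\ \sum_{c\in L}\mu_c=0\text{ for every line }L\Big\}.$$
For a set $S$ of sites, $H(S)$ is the subspace of those $\mu$ that vanish on $S$.

A *move* is an element of $H$ of the form
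$$(\delta_i-\delta_{i'})\otimes(\delta_j-\delta_{j'})\otimes(\delta_l-\delta_{l'})\otimes w,$$
where $w$ is a root and the support is a *box* of eight sites. Two moves are *disjoint* if their supports are.

An index $z>6$ is *fresh* for $S$ if it is not a coordinate of any site of $S$. The sets for which we need fresh indices consist of at most two boxes and two further sites. Since $m\ge40$, at least sixteen such indices exist. If the site $a=(a_1,a_2,a_3)$ has no coordinate equal to $z$, put
$$[a]_z=(\delta_{a_1}-\delta_z)\otimes(\delta_{a_2}-\delta_z)\otimes(\delta_{a_3}-\delta_z).$$

**Lemma 1.1.** *If $z$ is fresh for $S$, every $\mu\in H(S)$ equals $\sum_a[a]_z\otimes\mu_a$, where $a$ runs over the sites with no coordinate $z$. In particular, $H(S)$ is spanned by the moves avoiding $S$.*

*Proof.* The difference of the two sides has zero sum on each line and vanishes at all sites with no coordinate $z$. Hence it is zero. Every site of the box $[a]_z$ other than $a$ has a coordinate $z$, so it is ordinary and lies outside $S$. ∎

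**Lemma 1.2.** *Let $\mu,\nu$ be disjoint moves. There is $x\in\Gamma$ such that $x$, $x+\mu$, $x+\nu$ and $x+\mu+\nu$ lie in $\Gamma$ and have the same integer colour counts on every line. The colour of one further ordinary site may be prescribed.*

*Proof.* Any partial colouring without forbidden colours that uses at most $14$ indices on each axis extends to an element of $\Gamma$. Indeed, first give allowed colours to the uncoloured special sites. Partition each axis into $20$ blocks of size $p$ so as to separate the indices now in use. Then extend to a colouring that is constant on each product of three blocks.

For a move with root $\delta_\alpha-\delta_\beta$, prescribe $\beta$ on the four sites with sign $+$ and $\alpha$ on the four sites with sign $-$. Adding the move exchanges these two colours on its box, and so preserves all counts. Do this for both moves. ∎

We write $\Delta_{\mu,\nu}f$ for the second difference of a function $f$ on such a quadruple. It vanishes on $V$ and on the $g_{L,\alpha}$. For a polynomial of degree at most two, it is the value of the polar form at $(\mu,\nu)$.

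The two lemmas show that an affine function on $\mathbb A$ vanishing on $\Gamma$ is zero. The same holds on the affine subspace where the colour of one ordinary site is fixed. Hence $V/\mathbb F=H^*$. For $u\in V$ and $\nu\in H$, we write $u(\nu)$ for the value of the linear part of $u$.

They also give
$$g_{L,\alpha}\notin V. \tag{1}$$
Otherwise its linear part would kill all moves, and it would be constant. But in a colouring constant on products of blocks, recolouring one such product along $L$ changes $g_{L,\alpha}$ by $\pm1$.

### 1.2. Quadrics

**Lemma 1.3.** *Let $c$ be ordinary and let $\alpha,\beta,\gamma$ be the three colours. If $f\in V^2$ vanishes wherever $c$ has colour $\gamma$, then $f\in e_{c,\alpha}V+e_{c,\beta}V$.*

*Proof.* Represent $f$ by a polynomial $F$ of degree at most two. Let $\mathbb A'\subset\mathbb A$ be defined by $e_{c,\alpha}=e_{c,\beta}=0$. Its direction is $H'=H(\{c\})$. Let $q$ be the quadratic part of $F$ on $\mathbb A'$, and let $Q$ be its polar form.

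By Lemma 1.2, $Q$ vanishes on disjoint moves of $H'$. Lemma 1.1 then gives:

(∗) if $\nu\in H'$ is a move, $Q(\mu,\nu)$ depends only on the restriction of $\mu\in H'$ to the support of $\nu$.

For $a\ne c$ and $w,w'\in M_a$, put
$$Q_a(w,w')=Q([a]_z\otimes w,\ [a]_{z'}\otimes w'),$$
where $z\ne z'$ are fresh for $\{a,c\}$. The two boxes meet only at $a$. By (∗), $Q_a$ is independent of $z,z'$, and hence symmetric.

Let $\nu\in H'$ be a move, and choose $z$ fresh for its support and for $c$. By (∗), we may replace $\mu$ in $Q(\mu,\nu)$ by $\sum_{a\in\operatorname{supp}\nu}[a]_z\otimes\mu_a$. In the term indexed by $a$, we may then replace $\nu$ by $[a]_{z'}\otimes\nu_a$. Since moves span $H'$, this proves
$$Q(\mu,\nu)=\sum_aQ_a(\mu_a,\nu_a)\qquad(\mu,\nu\in H').$$

Suppose $p=2$. We show that $Q_a$ is alternating. Every nonzero $w\in M_a$ is a root; put $\nu=[a]_z\otimes w$. If $x\in\Gamma$ uses only the two colours of $w$ on this box, in any pattern, then $x+\nu\in\Gamma$, because each line meets the box in zero or two sites. By the proof of Lemma 1.2, there are two such colourings $x,x'\in\Gamma\cap\mathbb A'$ which differ on the box exactly at $a$. Then
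$$0=\big(F(x+\nu)-F(x)\big)-\big(F(x'+\nu)-F(x')\big)=Q(x-x',\nu)=Q_a(w,w).$$

So in every characteristic $Q_a$ is the polar form of a quadratic form $q_a$ on $M_a$. The difference $q-\sum q_a$ is zero if $p$ is odd. If $p=2$, it is the square of a linear form, hence a sum of squares of linear forms in single sites. In both cases, $q$ is a sum of quadratic forms in single sites.

The products $w_0w_1,\ w_0w_2,\ w_1w_2$ span the quadratic forms on $M$. The corresponding products $e_{a,\alpha'}e_{a,\beta'}$, with $\alpha'\neq\beta'$, vanish on $\Gamma$. After subtracting a combination of them, $F$ is affine on $\mathbb A'$. It vanishes on $\Gamma\cap\mathbb A'$, so it is the zero polynomial on $\mathbb A'$. Therefore $F$ is a combination of $e_{c,\alpha}$ and $e_{c,\beta}$ with affine coefficients. ∎

### 1.3. Tangent

**Proposition 1.4.** *Let $\tau\in\mathbb F$ and $\varphi_{c,\alpha}\in\mathbb F^\Gamma$ satisfy the following, for all sites, lines and colours:*

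(a) $\sum_\alpha\varphi_{c,\alpha}\in V$ *and* $\varphi_{s_i,i}\in V$;

(b) $\sum_{c\in L}\varphi_{c,\alpha}+\tau g_{L,\alpha}\in V$;

(c) $e_{c,\alpha}\varphi_{c,\beta}+e_{c,\beta}\varphi_{c,\alpha}\in V^2$ *for* $\alpha\neq\beta$.

*Then $\tau=0$, and there is $h\in V$ such that $\varphi_{c,\alpha}\equiv h\,e_{c,\alpha}\pmod V$ for all $c,\alpha$.*

*Proof.* The hypotheses depend only on the $\varphi_{c,\alpha}$ modulo $V$. We may therefore assume that $\sum_\alpha\varphi_{c,\alpha}=0$.

*One site.* Let $c$ be ordinary. Apply Lemma 1.3 to (c) and multiply by $e_{c,\beta}$. This gives $e_{c,\beta}\varphi_{c,\alpha}\in e_{c,\beta}V$ for $\alpha\ne\beta$. Hence
$$\varphi_{c,\alpha}=\sum_\beta u_{c,\alpha\beta}\,e_{c,\beta},\qquad u_{c,\alpha\beta}\in V,\qquad\sum_\alpha u_{c,\alpha\beta}=0 .$$
The matrices $(u_{c,\alpha\beta}(\nu))$ define a linear map $\Phi_c:H\to\operatorname{End}(M)$. The vector-valued polynomial $\varphi_c=(\varphi_{c,\alpha})_\alpha$ has quadratic part $\nu\mapsto\Phi_c(\nu)\nu_c$.

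*One line.* Let $L$ be ordinary, let $\nu$ be a move avoiding $L$, and let $b\ne b'$ lie in $L$. For any root $w$, a fresh index gives a move $\mu$, disjoint from $\nu$, with $\mu_b=w$ and $\mu_{b'}=-w$. Applying $\Delta_{\mu,\nu}$ to (b) yields
$$\Phi_b(\nu)=\Phi_{b'}(\nu). \tag{2}$$

*Two sites.* We claim that $\Phi_c(\nu)=\Phi_{c'}(\nu)$ whenever the move $\nu$ avoids the ordinary sites $c$ and $c'$. By Lemma 1.1, we may assume that $\nu=[a]_z\otimes w$, with $a\ne c,c'$ and $z$ fresh for $\{a,c,c'\}$.

A line through $c$ meets this box only if it contains $a$. Of the three lines through $c$, at most one contains $a$ and at most one contains a special site. So one of them is ordinary and avoids $\nu$. Move along it to a site with a coordinate $y$, where $y\ne z$ is also fresh. Every line with a fixed coordinate equal to $y$ is ordinary and avoids $\nu$, so two further steps reach $(y,y,y)$. The same can be done from $c'$, and (2) proves the claim.

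*All sites.* For each site $a$ with no coordinate $m$, choose an ordinary site $c(a)$ outside the box $[a]_m$. Define a linear map $\Phi:H\to\operatorname{End}(M)$ by
$$\Phi(\mu)=\sum_a\Phi_{c(a)}([a]_m\otimes\mu_a).$$
For a move $\nu$, at most eight terms occur. Compare each of them with $\Phi_{c''}$, where $c''$ is an ordinary site outside all the boxes involved. The claim gives $\Phi(\nu)=\Phi_c(\nu)$ for every ordinary $c$ that $\nu$ avoids. Thus $\Phi_c-\Phi$ vanishes on $H(\{c\})$, so $(\Phi_c-\Phi)(\nu)$ depends only on $\nu_c$.

Choose a matrix $(u_{\alpha\beta})$ over $V$ whose linear part induces $\Phi$ on $M$. For every site, put
$$\varphi'_{c,\alpha}=\sum_\beta u_{\alpha\beta}\,e_{c,\beta}.$$
If $c$ is ordinary, the quadratic part of $\varphi_c-\varphi'_c$ involves only the site $c$. Every function of the colour of $c$ lies in $V$, so $\varphi_{c,\alpha}\equiv\varphi'_{c,\alpha}\pmod V$.

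Now $\sum_{c\in L}\varphi'_{c,\alpha}=0$ on every line. On an ordinary line, (b) and (1) therefore give $\tau=0$. On a line through a special site, (b) shows that the congruence $\varphi\equiv\varphi'$ holds at that site too.

*The special sites.* By (a), $\varphi'_{s_i,i}\in V$. Let $\nu$ be a move avoiding $s_i$. Take $\mu=[s_i]_z\otimes w$, with $z$ fresh and $w$ a root of $M_{s_i}$. Applying $\Delta_{\mu,\nu}$ shows that $\Phi(\nu)$ preserves $M_{s_i}$.

A move $[a]_m\otimes w$ contains at most one special site, and each colour is forbidden at two sites. These moves span $H$. Hence every $\Phi(\nu)$ preserves all the $M_{s_i}$, and is a scalar $h(\nu)$. Choose $h\in V$ with this linear part. Then $\varphi'_{c,\alpha}-h\,e_{c,\alpha}$ has zero quadratic part, so it lies in $V$. ∎

### 1.4. Rigidity

For a ring $R$, let $V_R\subset R^\Gamma$ be the span of the $e_{c,\alpha}$.

**Proposition 1.5.** *Let $R$ be an Artinian local ring with residue field $\mathbb F$. Let $F_1,F_2\subset R^\Gamma$ be direct summands lifting $V,V^2$, with $1\in F_1$ and $F_1F_1\subset F_2$. Then $p=0$ in $R$, and $F_1=hV_R$ for some $h\in R^\Gamma$ lifting $1$.*

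*Proof.* We use induction on the length of $R$, the case $R=\mathbb F$ being clear. Let $\varpi$ generate a minimal nonzero ideal. By induction, $p=\tau\varpi$ for some $\tau\in\mathbb F$, and $F_1$ reduces modulo $\varpi$ to $\bar hV_{R/\varpi}$. Lift $\bar h$ to $h\in F_1$, and replace $F_1,F_2$ by $h^{-1}F_1,\ h^{-2}F_2$. The hypotheses are preserved, and $F_1$ now contains elements
$$v_{c,\alpha}=e_{c,\alpha}+\varpi\varphi_{c,\alpha}.$$

Since $F_i$ is a direct summand, $F_i\cap\varpi R^\Gamma=\varpi V^i$. Apply this to the elements
$$\sum_\alpha v_{c,\alpha}-1,\qquad v_{s_i,i},\qquad\sum_{c\in L}v_{c,\alpha}$$
of $F_1$, and to the elements $v_{c,\alpha}v_{c,\beta}$ of $F_2$, for $\alpha\ne\beta$. We obtain exactly the hypotheses of Proposition 1.4.

So $\tau=0$, and $F_1$ contains all the $(1+\varpi h')e_{c,\alpha}$ for some $h'\in V$. By Nakayama's lemma they span $F_1$. ∎

**Proposition 1.6.** *Let $R=\mathbb F[\epsilon]/(\epsilon^2)$ and $F_1=(1+\epsilon h)V_R$, with $h\in V$. Let $D\in\operatorname{End}(H)$, and choose $d_{c,\alpha}\in V$ with linear part $\nu\mapsto(D\nu)_{c,\alpha}$. Put*
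$$v_{c,\alpha}=(1+\epsilon h)e_{c,\alpha}+\epsilon d_{c,\alpha}.$$
*If $v_{c,\alpha}v_{c,\beta}\in F_1$ for all $c,\alpha,\beta$, then $h$ is constant and $D$ is a scalar.*

*Proof.* The hypothesis says that
$$e_{c,\alpha}d_{c,\beta}+e_{c,\beta}d_{c,\alpha}\in V\quad(\alpha\ne\beta),\qquad e_{c,\alpha}(h+2d_{c,\alpha})\in V.$$
Let $c$ be ordinary and let $\nu$ be a move avoiding $c$. Apply $\Delta_{\mu,\nu}$ with $\mu=[c]_z\otimes(\delta_\alpha-\delta_\gamma)$, where $\gamma$ is the third colour and $z$ is fresh. The first relation gives $d_{c,\beta}(\nu)=0$, for every $\beta$. The second then gives $h(\nu)=0$. Every move avoids some ordinary site, so $h$ is constant.

By Lemma 1.1, for ordinary $c$ there is $D_c\in\operatorname{End}(M)$ with $(D\nu)_c=D_c\nu_c$. Since $D\nu$ has zero sum on each line, $D_c$ is constant along ordinary lines. These connect all ordinary sites, so $D_c=D_0$ is independent of $c$. Summing along a line through $s_i$ gives $(D\nu)_{s_i}=D_0\nu_{s_i}$. Hence $D_0$ preserves all the $M_{s_i}$ and is a scalar. ∎

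## 2. Degeneration

We now produce so many local algebras in the fibre of $\mathfrak S_N$ that they cannot all be smoothable. The construction is a weighted form of the deformation to the normal cone [F, ch. 5]. In this section $N=|\Gamma|$ and $k=\overline{\mathbb F}_p$.

### 2.1. Normal cone

Since $V$ separates points, the filtration $\mathbb F=V^0\subset V\subset V^2\subset\cdots$ exhausts $\mathbb F^\Gamma$. Its associated graded algebra $A_0$ is generated in degree one. Choose a basis $b_1=1,b_2,\dots,b_N$ adapted to the filtration, with degrees $d_1,\dots,d_N$. Put
$$\kappa=\#\{(i,j):d_j<d_i\}.$$

Let $G\simeq GL_N$ be the $\mathbb Z$-scheme of bases of $\mathbb Z^\Gamma$. Our basis is a point $g_0\in G(\mathbb F)$. Each coordinate $f$ of $\mathfrak B_N$ defines a function on $G$, and we give it a weight $\omega(f)$:

- the coefficient of $b_l$ in $b_ib_j$ has weight $d_i+d_j-d_l$;
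- the coefficient of $b_l$ in $1$ has weight $-d_l$.

Replacing each $b_i$ by $t^{d_i}b_i$ multiplies $f$ by $t^{\omega(f)}$. Consider the ring
$$\mathcal R=\mathcal O(G)\big[\,t,\ t^{\omega(f)}f:\omega(f)<0\,\big]\subset\mathcal O(G)[t^{\pm1}].$$
The scheme $Y=\operatorname{Spec}\mathcal R$ is integral, of finite type over $\mathbb Z$, and of dimension $N^2+2$. The functions $t^{\omega(f)}f$ define a morphism $\Psi:Y\to\mathfrak B_N$. It gives étale algebras where $t$ is invertible, so it factors through $\mathfrak S_N$.

Let $Y_0\subset Y$ be the divisor $t=0$. Its ring is nonnegatively graded by the power of $t^{-1}$. The degree zero part is $\mathcal O(Z)$, where $Z\subset G$ is the zero scheme of the coordinates of negative weight. A point of $Z$ is a basis whose filtration
$$F_d=\langle b_i:d_i\le d\rangle$$
is multiplicative and has $1\in F_0$. In particular, $g_0\in Z$.

Let $y_0\in Y_0(\mathbb F)$ be the point over $g_0$ at which all functions of positive degree vanish. Then $\Psi(y_0)=A_0$.

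**Lemma 2.1.** *Some open neighbourhood $Y'$ of $y_0$ in $Y_0$ is an $\mathbb F$-scheme of pure dimension $N^2+1$ with the following property. For $y\in Y'(k)$, the algebra $\Psi(y)$ is local, and its maximal ideal satisfies $\mathfrak m^d=\langle b_i:d_i\ge d\rangle$ for all $d$.*

*Proof.* By Proposition 1.5, $p$ vanishes in every Artinian quotient of $\mathcal O_{Z,g_0}$. Hence it vanishes near $g_0$ in $Z$, and so near $y_0$ in $Y_0$. The dimension follows from Krull's principal ideal theorem.

The coordinates of positive weight vanish on $\Psi(Y_0)$. So the spaces $\langle b_i:d_i\ge d\rangle$ form a descending multiplicative filtration by ideals. The term with $d=1$ is nilpotent and has codimension one. Near $y_0$, the associated graded algebra is still generated in degree one, and then this filtration is the $\mathfrak m$-adic one. ∎

### 2.2. Dimension

**Lemma 2.2.** *The fibre of $\Psi|_{Y'}$ over $A_0$ has dimension at most $\kappa+1$ at $y_0$.*

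*Proof.* The generators of positive degree vanish on this fibre. It is therefore contained in the subscheme of $Z$ on which the coordinates of weight zero keep their values at $g_0$. We bound the tangent space of this subscheme.

A tangent vector is a basis $b_i+\epsilon b_i'$ over $R=\mathbb F[\epsilon]/(\epsilon^2)$. Its filtration $F_\bullet$ is multiplicative, and the basis defines an isomorphism of graded algebras
$$A_0\otimes R\simeq\operatorname{gr}F.$$
By Proposition 1.5, $F_1=(1+\epsilon h)V_R$. Here $h\in V$, because $1\in F_1$.

The classes of $e_{c,\alpha}$ and $e_{c,\beta}$ have product zero in $A_0$, for all $\alpha,\beta$. So Proposition 1.6 applies to their images in $F_1/F_0$. It follows that $F_1=V_R$, and that the isomorphism is a scalar $1+\epsilon\lambda$ in degree one. By Nakayama's lemma, $F_d=F_1^d=V^d\otimes R$. Consequently
$$b_i'\in\lambda d_ib_i+\langle b_j:d_j<d_i\rangle,$$
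which leaves at most $\kappa+1$ parameters. ∎

**Theorem 2.3.** *There are a discrete valuation ring $O$ of a number field $K$, with residue field contained in $k=\overline{\mathbb F}_p$, and an $O$-algebra $\Lambda$, free of rank $N$, such that $\Lambda\otimes K\simeq K^N$ and $\Lambda\otimes k$ is local and not smoothable.*

*Proof.* Let $U$ be the unipotent group over $\mathbb F$ of the changes of basis
$$b_i\mapsto b_i+\sum_{d_j<d_i}u_{ij}b_j.$$
It has dimension $\kappa$. Changing the basis of $\Psi(y)$ gives a morphism
$$U\times Y'\longrightarrow(\mathfrak S_N)_{\mathbb F}.$$

Suppose that $(u,y)$ maps to the based algebra $A_0$. By Lemma 2.1, $\mathfrak m^d$ is then spanned both by the old and by the new basis vectors of degree at least $d$. This forces $u=1$. By Lemma 2.2, the fibre through $(1,y_0)$ therefore has dimension at most $\kappa+1$ at that point.

The source has pure dimension $\kappa+N^2+1$, so the image has dimension at least $N^2$. It consists of local algebras, which are not étale. But the smoothable algebras that are not étale form a set of dimension less than $N^2$. Hence some $k$-point of $\mathfrak S_N$ is local and not smoothable.

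Let $x$ be the corresponding closed point, and let $\mathrm{disc}$ be the discriminant. In the local domain $\mathcal O_{\mathfrak S_N,x}$, take a prime ideal maximal among those not containing $p\cdot\mathrm{disc}$. The quotient is a one-dimensional domain of characteristic zero, and its fraction field is a number field. Its normalisation gives a discrete valuation ring carrying a lift with étale generic fibre. Finally, enlarge the number field so that this fibre splits. ∎

## 3. Products

This section proves Theorem B over an arbitrary algebraically closed field $k$. A decomposition of small border rank yields a smoothable algebra, and we show that most local factors of $B$ occur in it as subquotients.

Fix an algebra $B$ of dimension $n$ and border rank $r=n+s$.

### 3.1. Lattices

The next lemma is a form of the unrestriction of Jagiełła and Jelisiejew [JJ]. We give a direct proof.

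**Lemma 3.1.** *There exist:*

1. *an algebra $R$ of dimension $r$, all of whose direct factors are smoothable;*
2. *faithful $R$-modules $P,P'$ of dimension $r$;*
3. *a bilinear map $\mu:P\times P'\to W$ with $\mu(au,v)=\mu(u,av)$ for $a\in R$, and such that $\mu(u,P')=0$ implies $u=0$;*
4. *linear maps $B\to P$, $B\to P'$ and $\pi:W\to B$ under which $\pi\mu$ restricts to the multiplication of $B$.*

*Proof.* Put $\mathcal O=k[[t]]$ and $E=k((t))^r$. By the algebraic description of border rank [BCS, ch. 20], the trilinear form of $B$ on $B\times B\times B^*$ lifts to a form over $\mathcal O$ that has rank at most $r$ over $k((t))$. This lift is the pullback of $\operatorname{Tr}(uvw)$ along three linear maps to $E$.

Add small vectors to the three images. We obtain full lattices $L_1,L_2,L_3\subset E$ with $\operatorname{Tr}(L_1L_2L_3)\subset\mathcal O$. Write $L^\vee$ for the dual of a lattice under the trace form. Enlarge each $L_i$ in turn to the dual of the product of the other two. Enlarging one lattice can only shrink these duals, so at the end we have simultaneously
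$$L_1=(L_2L_3)^\vee,\qquad L_2=(L_1L_3)^\vee,\qquad L_3=(L_1L_2)^\vee .$$

It follows that
$$\mathcal A=(L_1L_2L_3)^\vee=\{a\in E:aL_1\subset L_1\}=\{a\in E:aL_2\subset L_2\}$$
is an $\mathcal O$-order in $E$. Put $R=\mathcal A/t\mathcal A$. Its idempotents lift to $\mathcal A$, so its direct factors are smoothable.

Take $P=L_1/tL_1$, $P'=L_2/tL_2$ and $W=L_1L_2/tL_1L_2$, with $\mu$ induced by multiplication. If $aL_i\subset tL_i$, then $a/t\in\mathcal A$, so the modules are faithful. If $uL_2\subset tL_1L_2$, then $u/t\in(L_2L_3)^\vee=L_1$, which proves (3). Finally, pairing with the image of $B^*\otimes\mathcal O$ in $L_3$ defines $\pi$. ∎

### 3.2. Subquotients

**Proposition 3.2.** *There are a subalgebra $J\subset R$ and an algebra homomorphism $J\to B$ whose image has codimension at most $s(s+1)^2$.*

*Proof.* The maps
$$\rho(u)=\pi\mu(u,1),\qquad\rho'(v)=\pi\mu(1,v)$$
are retractions of $B\to P$ and $B\to P'$. So $P=B\oplus P_0$ and $P'=B\oplus P_0'$, where the kernels $P_0,P_0'$ have dimension $s$.

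Let $R_1\subset R$ be the subspace of those $a$ for which $a\cdot1$ lies in $B$, both in $P$ and in $P'$. It has codimension at most $2s$. For $a\in R_1$, these two elements of $B$ are both equal to
$$\theta(a):=\pi\mu(a\cdot1,1).$$
Moreover,
$$\rho(au)=\pi\mu(u,\theta(a))\qquad(u\in P), \tag{3}$$
and similarly on $P'$. For $u\in B\subset P$ and $v\in B\subset P'$ we can therefore write
$$au=\theta(a)u+\alpha_a(u),\qquad av=\theta(a)v+\beta_a(v),$$
with linear maps $\alpha_a:B\to P_0$ and $\beta_a:B\to P_0'$. The identity $\mu(au,v)=\mu(u,av)$ gives
$$\pi\mu(\alpha_a(u),v)=\pi\mu(u,\beta_a(v)). \tag{4}$$

*The homomorphism.* Let $P_1\subset P_0$ be the sum of the images of the $\alpha_a$, for $a\in R_1$. It is already the sum for at most $s$ elements $a$. The common kernel $B_1$ of the corresponding $\beta_a$ has codimension at most $s^2$ in $B$. By (4), $\pi\mu(P_1,B_1)=0$.

If $a\in R_1$ and $\theta(a)\in B_1$, then (3) shows that $aP_1\subset P_0$. At most $s^2$ further linear conditions give $aP_1=0$. Hence
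$$R_2=\{a\in R_1:aP_1=0\}$$
has codimension at most $2s+2s^2$ in $R$.

Let $J$ be the unital subalgebra generated by $R_2$. It preserves $P_1$ and $B\oplus P_1$. On the quotient $B$, an element $a\in R_2$ acts as multiplication by $\theta(a)$. This gives an algebra homomorphism $J\to B$ extending $\theta|_{R_2}$.

*Its image.* Let $I=\{a\in R_1:\theta(a)=0\}$. By (3) and its analogue, $IP\subset P_0$ and $IP'\subset P_0'$. Choose at most $s$ elements $a_l\in I$ with $IP'=\sum_l a_lP'$. Their common kernel $P_2\subset P$ has codimension at most $s^2$.

For $u\in P_2$ we have $\mu(u,a_lv)=\mu(a_lu,v)=0$, so $\mu(u,IP')=0$. Thus $\mu(au,P')=0$, and hence $au=0$, for every $a\in I$. As $P$ is faithful, $I$ embeds in $\operatorname{Hom}(P/P_2,P_0)$. Therefore $\dim I\le s^3$, and
$$\dim\theta(R_2)\ge(n+s)-(2s+2s^2)-s^3=n-s(s+1)^2.\qquad∎$$

### 3.3. Lower bound

**Theorem 3.3.** *Suppose that the local factors of $B$ have dimension at most $N$, and that $j$ of them are not smoothable. Then*
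$$j\le s+2(N+1)\,s(s+1)^2 .$$

*Proof.* Put $q=s(s+1)^2$, and let $C\subset B$ be the image of $J$. The primitive idempotents of $C$ partition the local factors of $B$ into classes. A local subalgebra of a product of $l$ local algebras has codimension at least $l-1$.

Call a local factor of $B$ *retained* if it is also a local factor of $C$. A class of size $l$ which does not consist of one retained factor contributes at least $\max(1,l-1)\ge l/2$ to the codimension of $C$. By Proposition 3.2, at most $2q$ local factors of $B$ are not retained.

The retained factors $B_i$ are quotients of distinct local factors $\varepsilon_iJ$ of $J$. The $\varepsilon_i$ are orthogonal idempotents of $R$, and
$$\dim\varepsilon_iR\ge\dim\varepsilon_iJ\ge\dim B_i.$$
If equality holds throughout, then $B_i\simeq\varepsilon_iR$, which is smoothable by Lemma 3.1. So each retained non-smoothable factor costs at least one extra dimension in $R$. Summing over the retained factors gives
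$$n+s=\dim R\ge(n-2qN)+(j-2q),$$
which is the required inequality. ∎

## 4. Reduction

**Theorem 4.1.** *Let $p$ be a prime, and let $N$, $K$, $O$ be as in Theorem 2.3. For every $n\ge1$ there is a tensor $T_n\in O^n\otimes O^n\otimes O^n$ of rank $n$ over $K$ whose reduction $\overline T_n$ over $\overline{\mathbb F}_p$ satisfies*
$$\underline R(\overline T_n)\ \ge\ n-1+\left(\frac{\lfloor n/N\rfloor}{2N+3}\right)^{1/3}.$$

*Proof.* Put $j=\lfloor n/N\rfloor$, and let $T_n$ be the multiplication tensor of
$$\Lambda^{j}\times O^{\,n-jN}.$$
Over $K$ this algebra is $K^n$, whose tensor has rank and border rank $n$.

The local factors of its reduction have dimension at most $N$, and $j$ of them are not smoothable. With $s=\underline R(\overline T_n)-n$, Theorem 3.3 gives $j\le(2N+3)(s+1)^3$. ∎

**Corollary 4.2.** *Fix a prime $p$ and an integer $s\ge0$. For all large $n$, the fibre of $\sigma_n$ over $\overline{\mathbb F}_p$, in format $n\times n\times n$, is not contained in $\sigma_{n+s}(\overline{\mathbb F}_p)$. In particular, this fibre is reducible.*

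*Proof.* Every integer polynomial that vanishes on the tensors of rank at most $n$ in characteristic zero vanishes at $T_n$, hence at $\overline T_n$. So $\overline T_n$ lies in the fibre. For large $n$ its border rank exceeds $n+s$, by Theorem 4.1.

It remains to see that $\sigma_n(\overline{\mathbb F}_p)$ is a component of the fibre. In every characteristic, $\sigma_n(k)$ is the closure of the $GL_n^3$-orbit of the tensor of $k^n$. The stabiliser has dimension $2n$, so $\dim\sigma_n(k)=3n^2-2n$. Since $\sigma_n$ is integral and flat over $\mathbb Z$, its fibres have this same dimension. ∎
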